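\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill $QED$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\pg}{P_{\rm g}}
\newcommand{\mph}{m_{\rm ph}}
\newcommand{\vp}{\widehat\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\hal}{\widehat\alpha}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Unbounded ground state degeneracy of the Pauli-Fierz Hamiltonian with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
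\maketitle

\begin{abstract}
We study the fibers $H_p$ of the Pauli-Fierz Hamiltonian of a free electron with spin $1/2$ and massive photons. For a compactly supported ultraviolet cutoff and small charge, we prove that the ground state is exactly two-fold degenerate at every total momentum $p$ with a spectral gap. The bound on the charge does not depend on $p$. We then show that the smallness of the charge cannot be dropped. For every photon mass and every $n$ there are a charge, a smooth radial form factor and a momentum for which the ground state energy is an isolated eigenvalue of multiplicity at least $2n$. None of these ground states has angular momentum $\pm1/2$.
\end{abstract}

\section{Introduction and main results}

What is observed as the spin of an electron is the angular momentum of the electron together with its photon cloud. The derivation of the $g$-factor in nonrelativistic quantum electrodynamics \cite{Sp} therefore starts from the premise that the Hamiltonian at fixed total momentum has exactly two ground states. Hiroshima and Spohn \cite{HS} verified this for small charge and momentum. The lower bound on the degeneracy has since been proved for all charges \cite{Hi,LMS2}. To our knowledge all upper bounds require weak coupling, including the one in \cite{KM} for the semi-relativistic model. We show that for small charge the premise holds at all momenta with a gap, and that for large charge it can fail by an arbitrary amount.

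We use the model of \cite{HS}, with bare mass $1$. The Hilbert space is $\HH=\C^2\otimes\mathcal F$, where $\mathcal F$ is the symmetric Fock space over the transverse fields in $L^2(\R^3;\C^3)$, with vacuum $\Omega$. Let $\pi_k$ be the projection onto $k^\perp$. The vector valued annihilation operator obeys $[a_i(k),a_j^*(k')]=(\pi_k)_{ij}\delta(k-k')$. We set
\[
\omega(k)=\sqrt{k^2+\mph^2},\quad \mph>0,\qquad \hf=d\Gamma(\omega),\quad \pf=d\Gamma(k),\quad N=d\Gamma(1),
\]
and $A[G]=\int G(k)(a(k)+a^*(k))\,dk$. The form factor $\vp$ is real, radial, bounded and compactly supported, with $\vp(0)=(2\pi)^{-3/2}$. With $A_\varphi=A[\vp/\sqrt{2\omega}]$, the Hamiltonian at total momentum $p$ and charge $e$ is
\begin{equation}
H_p=\half\{\sigma\cdot(p-\pf-eA_\varphi)\}^2+\hf .
\end{equation}
Let $E(p)=\inf\Spec(H_p)$, let $\pg$ project onto $\ker(H_p-E(p))$, and put
\[
\Delta(p,k)=E(p-k)+\omega(k)-E(p),\qquad \Delta(p)=\inf_k\Delta(p,k).
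\]
We use three known facts, valid for all $e$ and $p$.
\begin{description}
\item[(F.1)] $H_p$ is self-adjoint on $\mathcal D=D(\hf)\cap D(\pf^2)$ \cite{Hi,LMS1,HaSi}.
\item[(F.2)] The spectrum of $H_p$ below $E(p)+\Delta(p)$ is discrete \cite{Fr,Sp}; see also \cite[Proposition 5.2]{LMS1} and \cite{HaSi}.
\item[(F.3)] Every eigenvalue of $H_p$ is at least two-fold degenerate \cite{LMS2}.
\end{description}

By rotation invariance we take $p$ along $\mathbf n=(0,0,1)$. Rotations about $\mathbf n$ act on one photon with the generator $j=-i\partial_\vartheta+i\,\mathbf n\wedge$, where $\vartheta$ is the azimuth of $k$. The angular momentum $J=\half\sigma_3+d\Gamma(j)$ commutes with $H_p$. Its eigenspaces are denoted by $\HH(z)$, $z\in\mathbb Z+\half$. Reflection in a plane containing $\mathbf n$ commutes with $H_p$ and maps $\HH(z)$ onto $\HH(-z)$.

\begin{theorem}\label{small}
There is $e_0>0$, depending only on $\vp$ and $\mph$, with the following property. If $|e|<e_0$ and $p$ is any momentum with $\Delta(p)>0$, then $\Tr\pg=2$, and there is one ground state in each of $\HH(\pm\half)$.
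\end{theorem}

\begin{theorem}\label{large}
Let $\mph>0$ and $n\in\mathbb N$. There exist a charge $e$, a form factor $0\le\vp\in C_c^\infty(\R^3)$ and a momentum $p$ such that
\begin{description}
\item[(i)] $\Delta(p')>0$ for all $|p'|\le|p|$,
\item[(ii)] $\Tr\pg\ge 2n$ at momentum $p$,
\item[(iii)] $\pg\HH(z)=\{0\}$ for all $|z|\le n$.
\end{description}
\end{theorem}

Some comments are in order. In \cite{HS} the charge must satisfy $3e^2\theta(p)<1$, where $\theta(p)$ is a weighted integral of $\Delta(p,k)^{-2}$. This quantity is not controlled as the gap closes, and Theorem \ref{small} removes the resulting restriction on $p$. On the other hand, \cite{HS} allows more general $\omega$ and $\vp$, and our $e_0$ depends on $\mph$. For polaron models, weak coupling results at all momenta are found in \cite{AMZ,Mi}; see also \cite{Se}. An application of the method of \cite{AMZ} to a massive vector field is reported in \cite{AMRZ}.

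The Hamiltonians of Theorem \ref{large} belong to the class considered in \cite{HS}. Thus both Theorem 1.1 and Theorem 1.2 of that paper become false without the bound on the charge. By (i), the failure occurs on the isolated band which starts at $p=0$. Our examples have large $e$ and $p$ and a specially designed form factor. We do not decide what happens at large charge for $p=0$ or for a sharp cutoff.

We outline the proofs. As in \cite{HS}, the upper bound in Theorem \ref{small} comes from the overlap with the vacuum. We show only that this overlap is nonzero. For this we use a closed equation for the one-photon component, in the spirit of \cite{AMZ}, which involves $\Delta(p,k)^{-1}$ in place of its square.

For Theorem \ref{large} the form factor is supported on a small ball and on finitely many thin shells. The photons in the ball act as a heavy body to which the electron is bound harmonically. If this body moves almost at the speed of light, the photons in the shells form a classical plane wave. A circularly polarized wave lowers the zero point energy of the electron and carries a large angular momentum. We arrange for $n$ such waves to compete, and a topological lemma produces an exact tie. The classical limit is of the type studied in \cite{CFO,BFP}, and coherent states are used as in \cite{LT}. Since we have to control the angular momentum, we prove the required estimates directly.

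\section{Spectral properties at small charge}

In this section $\vp(k)=0$ for $|k|>\Lambda$, and constants depend only on $\vp$ and $\mph$. Let $H_p^0$ be the operator at $e=0$. Since $A_\varphi$ is bounded relative to $\hf^{1/2}$,
\begin{equation}\label{form}
\pm(H_p-H_p^0)\le C|e|(H_p^0+1)\qquad\text{for all }p\text{ and }|e|\le1 .
\end{equation}
The bottom of $H_p^0$ on the $m$-photon subspace, $m\ge1$, is
\[
\tau_m(p)=\min_k\Big\{\half(p-k)^2+\sqrt{k^2+m^2\mph^2}\Big\}.
\]
The pull-through formula reads
\begin{gather}
a(k)H_p=(H_{p-k}+\omega(k))a(k)-eT_p(k),\label{pull}\\
T_p(k)=\frac{\vp(k)}{\sqrt{2\omega(k)}}\,\pi_k\big(p-\pf-eA_\varphi-\half(\sigma\cdot k)\sigma\big).\notag
\end{gather}
If $\Delta(p)>0$, every ground state $\psi$ therefore satisfies
\begin{equation}\label{pullgs}
a(k)\psi=eR(k)T_p(k)\psi,\qquad R(k)=(H_{p-k}+\omega(k)-E(p))^{-1}.
\end{equation}
In particular $\psi$ contains no photon with $|k|>\Lambda$.

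\subsection{Upper bound}

\begin{lemma}\label{int}
There are constants $p_1$ and $C$ such that, for small $|e|$, $\Delta(p)>0$ implies $|p|\le p_1$ and $\int_{|k|\le\Lambda}\Delta(p,k)^{-1}dk\le C$.
\end{lemma}

\proof On vectors without photons of momentum $|k|>\Lambda$ we have $\hf\ge v|\pf|$ with $v=\omega(\Lambda)/\Lambda>1$. Hence $H_p^0\ge v|p|-v^2/2$ there. On the other hand $\tau_1(p)\le\omega(p)$. By \eqref{form},
\[
(1-C|e|)(v|p|-v^2/2)\le(1+C|e|)\,\omega(p)+2C|e|,
\]
which bounds $|p|$ for small $|e|$. We put
\[
\beta=\min\{1,\min_{|p|\le p_1}(\tau_2(p)-\tau_1(p))\}>0 .
\]

For $|q|\le1$ we have $\tau_1(q)-\half q^2=\min_k(\half k^2-q\cdot k+\omega(k))>0$. So there is $r>0$ such that $\half q^2$ is an isolated double eigenvalue at the bottom of $H_q^0$ for $|q|\le1+r$. By (F.3) it does not split for small $|e|$. Consequently $E(q)$ is analytic in $(q,e)$, and its Hessian in $q$ is at least $\half$ on this ball.

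Let $k_p$ be the minimizer in $\tau_1(p)$. Then $|p-k_p|=|\nabla\omega(k_p)|<1$. On the ball $|k-k_p|\le r$ the function $\Delta(p,\cdot)$ is thus positive with Hessian at least $\half$. It follows that $\Delta(p,k)\ge\frac14|k-k'|^2$ there, where $k'$ is its minimizer on that ball. Outside the ball, $\Delta(p,k)\ge\min\{r^2/2,\beta\}$ at $e=0$. By \eqref{form}, half of this bound persists for small $|e|$ and $|k|\le\Lambda$. Since $|k-k'|^{-2}$ is locally integrable, the lemma follows. \qed

Let $P_m$ be the projection onto the $m$-photon subspace.

\begin{lemma}\label{overlap}
If $|e|$ is small and $\Delta(p)>0$, then $P_0$ is injective on $\pg\HH$.
\end{lemma}

\proof Let $|k|,|k'|\le\Lambda$. We suppress vector indices. The operators
\begin{align*}
L_0&=H_p+P_0+P_1-E(p),\\
L_1&=H_{p-k'}+\omega(k')+P_0-E(p),\\
L_2&=H_{p-k-k'}+\omega(k)+\omega(k')-E(p)
\end{align*}
are bounded below by $\beta$ at $e=0$, hence by $\beta/2$ for small $|e|$. Their inverses are uniformly bounded from $\HH$ to $\mathcal D$. For bounded $q$, the operators $T_q(k)$ and $T_q(k)^*$ are uniformly bounded from $\mathcal D$ to $\HH$.

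Let $\psi$ be a ground state with $P_0\psi=0$. Then $\psi=L_0^{-1}P_1\psi$. For a unit vector $\zeta\in\C^2$ put
\[
\phi_1=R(k)(\zeta\otimes\Omega),\qquad\phi_2=T_p(k)^*\phi_1,\qquad\phi_3=L_0^{-1}\phi_2 .
\]
By \eqref{pullgs}, $(\zeta,\psi^{(1)}(k))=e(\phi_3,P_1\psi)$. Formula \eqref{pull} and the commutation relations give
\begin{align*}
a(k')\phi_1&=eL_2^{-1}T_{p-k}(k')\phi_1,\\
a(k')\phi_2&=T_{p-k'}(k)^*a(k')\phi_1+O(e)\phi_1,\\
a(k')\phi_3&=L_1^{-1}\big(a(k')\phi_2+eT_p(k')\phi_3\big).
\end{align*}
Since $\|\phi_1\|_{\mathcal D}\le C/\Delta(p,k)$, we obtain $\|a(k')\phi_3\|\le C/\Delta(p,k)$. As $\psi^{(1)}$ is supported in $|k|\le\Lambda$, this yields
\[
|\psi^{(1)}(k)|\le C|e|\,\Delta(p,k)^{-1}\|\psi^{(1)}\|_{L^1}.
\]
We integrate over $k$ and use Lemma \ref{int}. For small $|e|$ it follows that $\psi^{(1)}=0$, and hence $\psi=0$. \qed

\subsection{Proof of Theorem \ref{small}}

By (F.2) and (F.3), $\Tr\pg\ge2$. By Lemma \ref{overlap}, $P_0$ then maps $\pg\HH$ bijectively onto $\C^2\otimes\Omega$. This map commutes with $J$, whose eigenvalues on $\C^2\otimes\Omega$ are $\pm\half$. \qed

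\section{Spectral properties at large charge}

From now on $n$ is fixed, $\xi=-i\nabla_x$, and $\Sigma=\{t\in[0,1]^n:\sum_it_i=1\}$.

\subsection{Classical plane waves}

Let
\[
M_i=\{11^i,\,3\cdot11^i,\,5\cdot11^i\},\qquad M_+=M_1\cup\dots\cup M_n,\qquad M=M_+\cup(-M_+).
\]
For $l\in M$ put $\zeta_l=2^{-1/2}(1,-i\sgn l,0)$. For $\kappa>0$ and $\alpha\in\C^M$ we define
\begin{gather*}
\cA_\alpha(x)=\sqrt{2\kappa}\,\re\sum_{l\in M}\alpha_l\zeta_le^{i\kappa|l|x_3},\\
\EE(\alpha)=\inf\Spec\half\big(\{\sigma\cdot(\xi-\cA_\alpha)\}^2+x^2\big).
\end{gather*}
The function $\EE$ is continuous and nonnegative, and $\EE(0)=3/2$. By reflection it is invariant under the exchange of $\alpha_l$ and $\alpha_{-l}$ for all $l$. We set $\lambda_2(\alpha)=\sum_{l\in M}|\alpha_l|^2/l$.

\begin{lemma}\label{bloch}
Uniformly for $\alpha$ in a bounded set, as $\kappa\to\infty$,
\begin{equation}\label{eff}
\EE(\alpha)=\inf\Spec\half\big(\{\sigma\cdot q+\lambda_2(\alpha)+\kappa^{-1}D_\kappa(q,\alpha)\}^2-\Delta_q\big)+O(\kappa^{-3/2}).
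\end{equation}
The $D_\kappa$ are Hermitian $2\times2$ matrices with $|D_\kappa|\le C(1+|q|)$. They converge locally uniformly to $\lambda_4(\alpha)+q\cdot B(\alpha)$, where $\lambda_4$ is a real quartic polynomial and $B$ is quadratic. If $\alpha$ is supported in $M_+$ and $y_l=\alpha_l/l$, then $B(\alpha)=B_0\sum_l|y_l|^2$ with a constant $B_0$, and
\begin{equation}\label{quartic}
\lambda_4(\alpha)=\sum_{m=11,\dots,11^n}m\big(12\re(\bar y_m\bar y_{5m}y_{3m}^2)-|y_m|^4-3|y_{3m}|^4-5|y_{5m}|^4\big),
\end{equation}
the sum running over powers of $11$.
\end{lemma}

\proof We make a Bloch decomposition in $x_3$, with quasi-momentum $q\in\R^2\times[-\kappa/2,\kappa/2]$. Then $x$ becomes $i\nabla_q$, and $\sigma\cdot(\xi-\cA_\alpha)$ becomes $\kappa\,d(q/\kappa,\alpha/\sqrt\kappa)$. Here
\[
d(q,\alpha)=-i\sigma_3\partial_s+\sigma\cdot q-\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\qquad w(s)=\sum_{l\in M_+}(\alpha_le^{ils}+\bar\alpha_{-l}e^{-ils}),
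\]
acts on $2\pi$-periodic spinors. At $\alpha=0$ its eigenvalues are $\pm|q+m\mathbf n|$, $m\in\mathbb Z$.

For $|q|\le\frac14$ and small $\alpha$, exactly two eigenvalues lie in $[-\half,\half]$. At $\alpha=0$ they belong to the constant spinors. Let $U(q,\alpha)$ be the Sz.-Nagy unitary which maps the constants onto the corresponding spectral subspace. It is real analytic and $U(q,0)=1$. Let $d_{\rm eff}$ be the restriction of $U^*dU$ to the constants.

For $|q|\ge\kappa/8$ the square of $\kappa\,d(q/\kappa,\alpha/\sqrt\kappa)$ is at least $\kappa^2/100$. By the IMS formula we may therefore restrict to $|q|<\kappa/4$, with Dirichlet conditions, at the cost $O(\kappa^{-2})$. In this region we conjugate with $U(q/\kappa,\alpha/\sqrt\kappa)$, whose $q$-gradient is $O(\kappa^{-3/2})$. The block orthogonal to the constants has energy at least $\kappa^2/8$ and can be dropped. Define $D_\kappa$ by
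\[
\kappa\,d_{\rm eff}(q/\kappa,\alpha/\sqrt\kappa)=\sigma\cdot q+\lambda_2(\alpha)+\kappa^{-1}D_\kappa\quad\text{for }|q|<\kappa/4,
\]
and by $D_\kappa=0$ otherwise. Once the bound on $D_\kappa$ is known, a second application of the IMS formula gives \eqref{eff}.

It remains to expand $d_{\rm eff}$. It is unchanged if $w$ is translated. All frequencies are odd, so translation by $\pi$ shows that $d_{\rm eff}$ is even in $\alpha$. Also $d_{\rm eff}(q,0)=\sigma\cdot q$.

At $q=0$ the spinors $(\phi_1,\phi_2)$ with only even frequencies in $\phi_1$ and only odd ones in $\phi_2$ form an invariant subspace. The symmetry $(\phi_1,\phi_2)\mapsto(\bar\phi_2,\bar\phi_1)$ maps it onto its complement. Hence $d_{\rm eff}(0,\alpha)$ is a scalar $\lambda$. Write $\phi_1=\sum x_me^{ims}$ with $x_0=1$, and $\phi_2=-\eta$. In terms of Fourier coefficients the eigenvalue equation is
\begin{equation}\label{fourier}
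(l+\lambda)\eta_l=(w\phi_1)_l,\qquad(m-\lambda)x_m=-(\bar w\eta)_m .
\end{equation}
The case $m=0$ gives $\lambda=\lambda_2+\lambda_4+O(|\alpha|^6)$ with a quartic $\lambda_4$. Taylor's formula now yields $D_\kappa=\lambda_4+q\cdot B+O(\kappa^{-1}(1+q^2))$ for $|q|<\kappa/4$. This proves the bound on $D_\kappa$ and its convergence.

Let $\alpha$ be supported in $M_+$. By translation invariance $B$ contains only the monomials $|\alpha_l|^2$. The scaling $s\mapsto ls$ shows that their coefficients are $B_0/l^2$. Iterating \eqref{fourier} once more,
\[
\lambda_4=-\lambda_2\sum_l|y_l|^2-\sum_{\substack{l_1+l_2=l_3+l_4\\ l_1\ne l_3}}\frac{l_2l_3}{l_1-l_3}\,\bar y_{l_1}\bar y_{l_2}y_{l_3}y_{l_4}.
\]
Symmetrizing under $l_1\leftrightarrow l_2$, $l_3\leftrightarrow l_4$ replaces $-l_2l_3/(l_1-l_3)$ by $(l_1+l_2)/2$. The terms with $l_1=l_4$ then add up to $\lambda_2\sum|y_l|^2-\sum l|y_l|^4$. Addition in base $11$ produces no carries here. The only other solutions therefore come from $m+5m=3m+3m$, which gives four ordered quadruples for each $m=11^i$. This proves \eqref{quartic}. \qed

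Given positive weights $c_l(t)=c_{-l}(t)$, $t\in\Sigma$, we put
\[
F_t(\alpha)=\EE(\alpha)+\sum_{l\in M}c_l(t)|\alpha_l|^2,\qquad S_t(\alpha)=\sum_{l\in M}\frac{c_l(t)}{l}|\alpha_l|^2 .
\]
These will be the total energy and, up to a factor, the angular momentum.

\begin{lemma}\label{classical}
There are $\kappa$, continuous positive weights $c_l(t)$ and disjoint open intervals $I_1,\dots,I_n$ with compact closures in $(0,\infty)$ such that, for all $t\in\Sigma$, every minimizer $\alpha$ of $F_t$ satisfies
\[
|S_t(\alpha)|\in I(t):=\bigcup_{i:\,t_i>0}I_i .
\]
\end{lemma}

\proof Let $\EE_0(\lambda)$ be the lowest eigenvalue of $h(\lambda)=\half((\sigma\cdot q+\lambda)^2-\Delta_q)$. It is even in $\lambda$, and perturbation theory gives $\EE_0(\lambda)=\frac32-\lambda^2+o(\lambda^2)$. For small $c>0$ the minimum of $\EE_0(\lambda)+c\lambda$ over $\lambda\ge0$ is therefore attained only at positive $\lambda$. This minimum is concave in $c$. We fix a small $c$ at which it is differentiable, so that the minimizer $\lambda_*>0$ is unique. By stationarity in $\lambda$, every normalized ground state $\phi$ of $h(\lambda_*)$ satisfies
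\begin{equation}\label{stat}
(\phi,(\sigma\cdot q+\lambda_*)\phi)=-c .
\end{equation}
Let $\rho$ be the minimum of $\re((\sigma\cdot q+\lambda_*)\phi,\,q\cdot B_0\phi)$ over these $\phi$.

Let $\gamma_i$ be the maximum of $\lambda_4(\alpha)$ over $\alpha$ supported in $M_i$ with $\lambda_2(\alpha)=1$. Taking three equal $y_l$ in \eqref{quartic} shows that $\gamma_i>0$. Fix $T>nc\lambda_*\max_i\gamma_i$ and set
\[
c_l(t)=\frac1{|l|}\Big(c-\frac1\kappa\Big(\frac\rho{|l|}+Tt_i\Big)\Big)\quad\text{for }|l|\in M_i,\qquad I_i=c\lambda_*11^{-i}\big(\tfrac16,\tfrac32\big).
\]

Suppose that the assertion fails along a sequence $\kappa\to\infty$, with $t^\kappa\to t$ and minimizers $\alpha^\kappa$. These are bounded, because $\min F_t\le3/2$. By reflection we may assume $\lambda_2(\alpha^\kappa)\ge0$. Let $\phi^\kappa$ be a normalized ground state of the operator in \eqref{eff}. Up to an error $O(\kappa^{-3/2})$, the pair $(\alpha^\kappa,\phi^\kappa)$ minimizes a functional $\mathcal G_0+\kappa^{-1}\mathcal G_{1,\kappa}$ over bounded $\alpha$ and normalized $\phi$. Here
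\[
\mathcal G_0(\alpha,\phi)=(\phi,h(\lambda_2(\alpha))\phi)+c\sum_l|\alpha_l|^2/|l|
\]
and $|\mathcal G_{1,\kappa}|\le C(1+\|q\phi\|^2)$.

Thus $(\alpha^\kappa,\phi^\kappa)$ is a minimizing sequence for $\mathcal G_0$. A subsequence converges, in the form norm of the harmonic oscillator, to a minimizer $(\alpha,\phi)$. The minimizers of $\mathcal G_0$ with $\lambda_2\ge0$ are the pairs for which $\alpha$ is supported in $M_+$, $\lambda_2(\alpha)=\lambda_*$, and $\phi$ is a ground state of $h(\lambda_*)$. Comparing $(\alpha^\kappa,\phi^\kappa)$ with any fixed such pair, we see that $(\alpha,\phi)$ minimizes $\mathcal G_1=\lim\mathcal G_{1,\kappa}$ among them.

Put $s_i=\sum_{l\in M_i}|\alpha_l|^2/l$, so that $\sum s_i=\lambda_*$. On these pairs, by Lemma \ref{bloch} and \eqref{stat},
\[
\mathcal G_1=-c\lambda_4(\alpha)-T\sum_it_is_i+\Big(\re((\sigma\cdot q+\lambda_*)\phi,\,q\cdot B_0\phi)-\rho\Big)\sum_l|y_l|^2 .
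\]
By \eqref{quartic}, its minimum at given $s$ is $-\sum_i(c\gamma_is_i^2+Tt_is_i)$. This function is strictly concave in $s$. Hence $\alpha$ is supported in a single $M_i$, and this $i$ maximizes $c\gamma_i\lambda_*+Tt_i$. Some component of $t$ is at least $1/n$, so the choice of $T$ forces $t_i>0$. Finally
\[
S_{t^\kappa}(\alpha^\kappa)\to c\sum_{l\in M_i}|\alpha_l|^2/l^2\in c\lambda_*11^{-i}\big[\tfrac15,1\big]\subset I_i .
\]
Since $t_i^\kappa>0$ for large $\kappa$, this is a contradiction. \qed

We now fix $\kappa$, $c_l(t)$ and $I_i$. Each $I(t)$ is open, and $I(t)\subset I(t')$ for $t'$ near $t$. By compactness there is $\delta_0>0$ such that, for all $t$, $\alpha$ and $s\in\R$,
\begin{equation}\label{stable}
F_t(\alpha)-\min F_t+|s+S_t(\alpha)|\le\delta_0\quad\Longrightarrow\quad|s|\in I(t).
\end{equation}

\subsection{A confined electron in motion}

Let $\delta>0$ be small. Choose a smooth radial function $g_0\ge0$, $g_0\ne0$, supported in $||k|-1|\le\delta/2$. Put $\nu(k)=|k|-uk_3$, where $u<1$ is so close to $1$ that
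\begin{equation}\label{conc}
\int g_0^2\,\nu^{-m}|k-\mathbf n|^2dk\le\delta^2\int g_0^2\,\nu^{-m}dk,\qquad m=1,2 .
\end{equation}
This is possible because $\int_{S^2}\nu^{-m}$ diverges as $u\uparrow1$, while the integral outside any cap around $\mathbf n$ stays bounded. For $l\in M_+$ let $g_l$ be the positive multiple of $g_0(k/\kappa l)$ with
\[
\chi_l:=\int g_l^2/\nu\,dk=\kappa/(2c_l(t)).
\]
We set $g=\sum_lg_l$. By scaling, $\int g_l^2/\nu^2\,dk=Z\chi_l/l$ with $Z$ independent of $l$ and $t$. The supports of the $g_l$ are disjoint and will be called the shells. In this subsection all photons live on the shells.

Let $\ep>0$, $\mu=\ep\mph$, $\omega_\mu=\sqrt{k^2+\mu^2}$ and $b(k)=\sqrt\ep\,a(k)$. On $L^2(\R^3_x;\C^2)\otimes\mathcal F$ we define
\[
A(x)=\int g(k)\big(e^{ik\cdot x}b(k)+e^{-ik\cdot x}b^*(k)\big)dk,\qquad D=\sigma\cdot(\xi-A(x)),\qquad Q=\xi+\pf,
\]
and, as quadratic forms,
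\begin{align*}
K_0&=\half D^2+\half x^2+\ep\,d\Gamma(\nu),\\
K(k)&=\half D^2+\half x^2+\ep\,d\Gamma(\omega_\mu)-\ep uQ_3+\half\ep^2\mu^2(Q+k)^2 .
\end{align*}
We write $K=K(0)$ and $E_K=\inf\Spec K$. The angular momentum is now $J=J_{\rm el}+d\Gamma(j)$ with $J_{\rm el}=(x\wedge\xi)_3+\half\sigma_3$.

In this subsection the constants $C$, and those in $O(\cdot)$, do not depend on $\delta$, $\ep$ or $t$. The symbol $o(1)$ refers to $\ep\to0$ at fixed $\delta$, uniformly in $t$ and in $k$ on the shells. We always take $\ep$ so small that such terms are $O(\delta)$.

The relevant photon modes are
\[
f_l(k)=\sqrt{\kappa/2}\;\chi_{|l|}^{-1}\,g_{|l|}(k)\,\nu(k)^{-1}\pi_k\zeta_l,\qquad l\in M .
\]
They satisfy $jf_l=-(\sgn l)f_l$. Hence they are mutually orthogonal, also with the weight $\nu$. By \eqref{conc},
\begin{gather}
(f_l,\nu f_l)=c_l(1+O(\delta)),\qquad\|f_l\|^2=\frac{Zc_l}{|l|}(1+O(\delta)),\label{norms}\\
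\int g\,e^{ik\cdot x}f_l\,dk=\sqrt{\kappa/2}\,\zeta_le^{i\kappa|l|x_3}+O(\delta(1+|x|)).\label{wave}
\end{gather}

\begin{lemma}\label{energy}
For small $\delta$ and $\ep$ the following hold.
\begin{description}
\item[(a)] $\xi^2+A(x)^2\le C(K_0+1)$ and $K\ge(1-C\ep)K_0-C\ep+\half(\ep\mu Q)^2$.
\item[(b)] $E_K\le\min F_t+O(\delta)\le2$.
\item[(c)] $K(k)\ge E_K-3\ep\mu|k|$ for all $k\in\R^3$. This remains true if $u$ is replaced by any $u'\in[0,u]$ in $K(k)$ and $E_K$, with $g$ unchanged.
\end{description}
\end{lemma}

\proof The integrals $\int g^2/\nu$ and $\int g^2$ are bounded by $C$. Hence $A(x)^2\le C(\ep\,d\Gamma(\nu)+1)$. Together with $\xi^2=(\sigma\cdot\xi)^2$ this gives the first bound in (a). The second follows by estimating $\ep u\xi_3$.

For (b), let $\alpha$ minimize $F_t$. Take the product of the corresponding electronic ground state and the coherent state with $b(k)=\sum\alpha_lf_l(k)$. By \eqref{wave} the mean of $A(x)$ is $\cA_\alpha(x)+O(\delta(1+|x|))$, and its variance is $O(\ep)$. The expectation of $\ep\,d\Gamma(\nu)$ is given by \eqref{norms}. All other terms are $o(1)$.

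For (c), note that $K-\half(\ep\mu Q)^2\ge-1$. By the triangle inequality, for normalized $\phi$,
\[
(\phi,(K(k)+1)\phi)^{1/2}\ge(E_K+1)^{1/2}-\ep\mu|k|/\sqrt2 .
\]
Since $E_K\le2$, this implies the claim. For $u'\le u$ we have $|k|-u'k_3\ge\nu/2$, so the lower bound $-1$ persists. The Fock vacuum gives $E_K\le\frac32+o(1)$, and the same proof applies. \qed

Put $\hal_l=b(f_l)/\|f_l\|^2$. Then $[\hal_l,\hal_l^*]=\ep/\|f_l\|^2=o(1)$.

\begin{lemma}\label{field}
Let $\Psi$ be a normalized ground state of $K$. Then $\|J_{\rm el}\Psi\|\le C$, $\|\hal_l\Psi\|\le C$, and
\[
b(k)\Psi=\sum_{l\in M}f_l(k)\,\hal_l\Psi+W(k),
\]
where $\int\nu\|W\|^2dk\le C\delta^2$ and $\int\|jW\|^2dk\le C\delta^2Z$.
\end{lemma}

\proof Put $L=(K-E_K)/\ep\ge0$. We begin with a sum rule. Suppose that $X$ is self-adjoint, $\Psi\in D(X)$, and $\ep\|L^{1/2}e^{isX}\Psi\|^2$ is a polynomial in $s$, with quadratic coefficient $c_X$. Since $L\Psi=0$, lower semicontinuity applied to $(e^{isX}-1)\Psi/s$ gives $\ep\|L^{1/2}X\Psi\|^2\le c_X$.

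For $X=x_i$ we have $c_X\le1$. Thus $x_i\Psi$ has bounded energy, and Lemma \ref{energy} gives
\begin{equation}\label{weight}
\|(1+|x|)\,\xi\Psi\|+\|(1+|x|)A(x)\Psi\|+\|(1+|x|)\Psi\|\le C .
\end{equation}
In particular $\|J_{\rm el}\Psi\|\le C$.

For $X=b(f)+b^*(f)$, conjugation with $e^{isX}$ shifts $b(k)$ by $is\ep f(k)$. The vectors $(\ep N)^{1/2}\Psi$ and $\ep\mu Q\Psi$ stay bounded as $\ep\to0$. Therefore $c_X\le C_{f,\delta}\,\ep^2$. Using this for $f$ and $if$, we obtain for each fixed $f$
\begin{equation}\label{sum}
\|L^{1/2}b(f)\Psi\|=o(1).
\end{equation}

Next we use the pull-through formula. It gives $b(k)\Psi=g(k)\mathcal R(k)\Phi(k)$, where
\begin{align*}
\mathcal R(k)&=\big(\ep^{-1}(K(k)-E_K)+\omega_\mu(k)-uk_3\big)^{-1},\\
\Phi(k)&=\pi_k\,e^{-ik\cdot x}\big(\xi-A(x)-\half(\sigma\cdot k)\sigma\big)\Psi .
\end{align*}
Here $b(k)\Psi$ lies in the form domain for almost all $k$. This follows from the IMS formula with $\min\{N+1,m\}^{1/2}$, whose single and double commutators with $D$ are bounded uniformly in $m$.

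By \eqref{weight}, $\Phi$ is bounded and Lipschitz on the shells, with constants $C$. Moreover
\[
\mathcal R(k)^{-1}=L+\nu(k)+\mu\,k\cdot(\ep\mu Q)+O(\mu^2),
\]
and $\ep\mu Q(L+1)^{-1}$ is bounded uniformly in $\ep$. Consequently
\[
\mathcal R(k)=(L+\nu(k))^{-1}+o(1),\qquad\partial_\vartheta\mathcal R(k)=o(1)
\]
in norm.

Put $Y(k)=(L+\nu(k))^{-1}\Phi(k)$ and $k_l=\kappa l\,\mathbf n$, $l\in M_+$. At fixed $\delta$, the function $Y$ is Lipschitz uniformly in $\ep$. We apply \eqref{sum} to functions $f$ concentrated in smaller and smaller neighborhoods of $k_l$. This shows that $L(L+1)^{-1}Y(k_l)=o(1)$. Hence, with $\nu_l=\nu(k_l)$,
\[
\nu(L+\nu)^{-1}\Phi(k_l)-\nu_lY(k_l)=(\nu-\nu_l)L(L+\nu)^{-1}Y(k_l)=o(1).
\]
The vector $\nu_lY(k_l)$ has norm at most $C$ and no component along $\mathbf n$. We expand it in $\zeta_l$ and $\zeta_{-l}$, and use $\|\nu(L+\nu)^{-1}\|\le1$ and the Lipschitz bound on $\Phi$. The result is
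\[
b(k)\Psi=\sum_{l\in M}f_l(k)Y_l+W'(k),\qquad\|Y_l\|\le C,
\]
where on the shell with index $l$
\[
\|W'(k)\|+\|\partial_\vartheta W'(k)\|\le\frac{g(k)}{\nu(k)}\big(C|k-k_l|+o(1)\big).
\]
For the derivative we have used $\partial_\vartheta\nu=0$ and $|\partial_\vartheta k|\le|k-k_l|$.

By \eqref{conc}, $W'$ satisfies the two bounds claimed for $W$, and also $\int\|W'\|^2dk\le C\delta^2Z$. Taking the scalar product with $f_l$ and using \eqref{norms}, we find $\|\hal_l\Psi-Y_l\|\le C\delta$. So we may replace $Y_l$ by $\hal_l\Psi$. \qed

\begin{lemma}\label{angular}
Let $\delta$, and then $\ep$, be sufficiently small. If $t\in\Sigma$ and $\Psi$ is a ground state of $K$ with $J\Psi=z\Psi$, then $\ep|z|/Z\in I(t)$.
\end{lemma}

\proof Let $\|\Psi\|=1$. Lemma \ref{field} and \eqref{norms} give
\begin{equation}\label{fe}
(\Psi,\ep\,d\Gamma(\nu)\Psi)=\sum_lc_l\|\hal_l\Psi\|^2+O(\delta).
\end{equation}
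Let $\cA_{\hal}$ be obtained from $\cA_\alpha$ by substituting $\hal_l$, $\hal_l^*$ for $\alpha_l$, $\bar\alpha_l$. Then
\[
\|(1+|x|)^{-1}(A(x)-\cA_{\hal}(x))\Psi\|=O(\delta).
\]
For the annihilation part this follows from Lemma \ref{field}, \eqref{wave} and the Schwarz inequality with the weight $\nu$. For the creation part we then use $\|b^*(f)\phi\|^2=\|b(f)\phi\|^2+\ep\|f\|^2\|\phi\|^2$ pointwise in $x$.

We resolve $\Psi$ in coherent states of the finitely many modes $f_l$. This defines an isometry $V:\Psi\mapsto(\Psi_\alpha)_{\alpha\in\C^M}$, where $\Psi_\alpha$ depends on the electron and on the remaining modes. It commutes with the electron operators, and
\[
V\hal_l^*=\bar\alpha_lV,\qquad\|(V\hal_l-\alpha_lV)\phi\|^2=\ep\|f_l\|^{-2}\|\phi\|^2 .
\]
Let $0\le\theta(x)\le1$ equal $1$ for $|x|\le\delta^{-1/2}$ and $0$ for $|x|\ge2\delta^{-1/2}$, with $|\nabla\theta|\le C\sqrt\delta$. The measure $dm=\|\theta\Psi_\alpha\|^2d\alpha$ has mass $1-O(\delta)$. The estimates just made show that
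\[
\Big(\int\|\sigma\cdot(\xi-\cA_\alpha)\theta\Psi_\alpha\|^2d\alpha\Big)^{1/2}\le\|D\Psi\|+O(\sqrt\delta).
\]
By the definition of $\EE$ and by \eqref{fe}, $\int F_t\,dm\le(\Psi,K_0\Psi)+O(\sqrt\delta)$. Lemma \ref{energy} therefore yields
\begin{equation}\label{near}
\int(F_t-\min F_t)\,dm=O(\sqrt\delta).
\end{equation}

Let $N_l$ count the photons in the mode $f_l$, and let $\Pi$ project onto the orthogonal complement of all $f_l$. Then
\[
J+\sum_l(\sgn l)N_l=J_{\rm el}+d\Gamma(j\Pi),
\]
and all these operators commute. Since $j$ has integer spectrum, $|d\Gamma(j\Pi)|\le d\Gamma(j^2\Pi)$. Also $(\Psi,\ep\,d\Gamma(j^2\Pi)\Psi)=\int\|jW\|^2dk$. Hence
\[
\Big(\Psi,\Big|\ep z+\ep\sum_l(\sgn l)N_l\Big|\Psi\Big)\le C\delta^2Z+C\ep .
\]

Under the probability measure $\|\Psi_\alpha\|^2d\alpha$, the variables $\|f_l\|^2|\alpha_l|^2/\ep$ have the following law. One draws the $N_l$ from their joint distribution in $\Psi$, and then takes independent Gamma variables with mean and variance $N_l+1$. In this coupling the mean distance between $\|f_l\|^2|\alpha_l|^2$ and $\ep N_l$ is at most $\ep(\Psi,(N_l+2)\Psi)^{1/2}=o(1)$. With \eqref{norms} we conclude that
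\[
\int|\ep z/Z+S_t(\alpha)|\,dm=O(\delta).
\]
Together with \eqref{near}, this shows that for small $\delta$ some $\alpha$ satisfies the hypothesis of \eqref{stable} with $s=\ep z/Z$. \qed

\subsection{The form factor}

We fix $\delta$ and $\ep$ such that Lemma \ref{angular} holds, $u+3\mu<1$, and all intervals $\ep^{-1}ZI_i$ lie above $n$. We now produce the harmonic potential from the field itself.

By a dilation, $\ep^2H_{p/\ep}$ is unitarily equivalent to
\begin{equation}\label{scaled}
\widetilde H_p=\half\{\sigma\cdot(p-\pf-A[G])\}^2+\ep\,d\Gamma(\omega_\mu),\qquad G(k)=\frac{e\,\vp(k/\ep)}{\sqrt{2\ep\,\omega(k/\ep)}} .
\end{equation}
Every radial $0\le G\in C_c^\infty(\R^3)$ with $G(0)>0$ comes in this way from an admissible pair $(e,\vp)$. We choose
\[
G(k)=\eta^{-3/2}G_0(k/\eta)+\sqrt\ep\,g(k).
\]
Here $\eta>0$ is small, and $G_0\ge0$ is smooth, radial and supported in the unit ball, with $G_0(0)>0$ and $\frac23\|G_0\|^2=(2\ep\mu)^{-1}$.

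Restrict $\widetilde H_p$ to the photons in the shells and in the ball $|k|\le\eta$, and rescale this ball to the unit ball. We call the resulting operator $\widehat H_p(\eta)$. In it, the photons of the unit ball have coupling function $G_0$, momentum $\eta k$ and energy $\ep\omega_\mu(\eta k)$. Thus $\widehat H_p(\eta)$ is also defined at $\eta=0$.

\begin{lemma}\label{cont}
The operator $(\widehat H_p(\eta)+1)^{-1}$ is uniformly norm continuous in $(p,\eta,t)\in\R^3\times[0,1]\times\Sigma$.
\end{lemma}

\proof Write $H=\widehat H_p(\eta)$. For $\|\phi\|=1$,
\[
(\phi,(H+1)^{-1}\phi)=\max_\psi\{2\re(\phi,\psi)-(\psi,(H+1)\psi)\},
\]
and the maximizer satisfies $(\psi,(H+1)\psi)\le1$. Let $\chi=\min\{1,(2-N/m)_+\}$. Since $H\ge\ep\mu N$, we have $\|(1-\chi)\psi\|\le Cm^{-1/2}$. The commutator of $\chi$ with the field operator has norm at most $Cm^{-1/2}$, and $\chi$ commutes with the other constituents of $H$. Replacing $\psi$ by $\chi\psi$ therefore loses at most $Cm^{-1/2}$.

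The vector $\chi\psi$ contains at most $2m$ photons. If $p$, $\eta$ and the coupling function (in $L^2$) change by at most $s\le1/m$, then the form at $\chi\psi$ changes by at most $Cms$. So the resolvents differ by at most $C(m^{-1/2}+ms)$. Choosing $m$ of order $s^{-2/3}$ proves the lemma. \qed

\begin{lemma}\label{ident}
Let $p=u\mathbf n/(\ep\mu^2)$. For every $k\in\R^3$, $\widehat H_{p-k}(0)$ is unitarily equivalent to
\[
K(k)-\ep uk_3+\ep\mu N'+\frac{u^2}{2\mu^2}-\frac32\ep\mu,
\]
where $N'$ is the number operator of a set of uncoupled modes. For $k=0$ the equivalence preserves the angular momentum.
\end{lemma}

\proof At $\eta=0$ the photons of the unit ball carry no momentum and have energy $\ep\mu$. Only the three modes $G_0\pi_k\mathbf v$, $\mathbf v\in\C^3$, are coupled. They transform as a vector under rotations. We represent their Fock space as $L^2(\R^3_x)$ in such a way that $A[G_0]=-\xi$. By the normalization of $G_0$, their energy is $\half\ep^2\mu^2\xi^2+\half x^2-\frac32\ep\mu$.

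Now conjugate with $e^{ix\cdot(p-k-\pf)}$. The operator $\sigma\cdot(p-k-\pf+\xi-A[\sqrt\ep g])$ becomes $D$, and $\xi^2$ in the oscillator becomes $(Q+k-p)^2$. Expanding this square gives the assertion. \qed

\subsection{Proof of Theorem \ref{large}}

Let $p$ be as in Lemma \ref{ident}, and let $\widehat E_\eta(q)=\inf\Spec\widehat H_q(\eta)$. By Lemmas \ref{energy}(c) and \ref{ident},
\[
\widehat E_0(p-k)+\ep\omega_\mu(k)-\widehat E_0(p)\ge\ep\big(\omega_\mu(k)-(u+3\mu)|k|\big)\ge2\gamma
\]
for all $k$, where $2\gamma=\ep\mu\sqrt{1-(u+3\mu)^2}>0$. For small $\eta$ it follows that
\begin{equation}\label{gap}
\widehat E_\eta(p-k)+\ep\omega_\mu(k)-\widehat E_\eta(p)\ge\gamma\qquad\text{for all }k\in\R^3,\ t\in\Sigma .
\end{equation}
Indeed, for bounded $k$ we use Lemma \ref{cont}, and for large $k$ we use $\widehat E_\eta\ge0$. The same argument with $u'\in[0,u]$ gives \eqref{gap} for every $p'$ with $|p'|\le|p|$.

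The photons outside the ball and the shells are not coupled. Thus $\widetilde H_p$ is the direct sum of $\widehat H_p(\eta)$ and of direct integrals of the operators
\[
\widehat H_{p-k_1-\dots-k_m}(\eta)+\ep\sum_{i=1}^m\omega_\mu(k_i),\qquad m\ge1 .
\]
Since $\omega_\mu$ is subadditive, \eqref{gap} shows that $\widetilde H_p$ and $\widehat H_p(\eta)$ have the same ground states. It also shows that the quantity $\Delta$ for $\widetilde H$ is at least $\gamma$ at all $|p'|\le|p|$. This proves (i) for every $t$.

By (F.2), the spectrum of $\widehat H_p(\eta)$ below $\widehat E_\eta(p)+\gamma$ is discrete. Norm limits of compact operators are compact, so by Lemma \ref{cont} the same holds at $\eta=0$. The ground states of $\widehat H_p(0)$ have $N'=0$ and are ground states of $K$. By Lemma \ref{angular},
\begin{equation}\label{sector}
\text{all ground states lie in the spectral subspace }\{|J|\in\ep^{-1}Z\,I(t)\}.
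\end{equation}

We claim that \eqref{sector} also holds for all small $\eta>0$ and all $t$. Otherwise it fails along a sequence $(\eta_m,t^m)\to(0,t)$. On the orthogonal complement of the subspace in \eqref{sector}, the limit operator lies above its ground state energy by a positive amount. By Lemma \ref{cont} the same is true for large $m$. Since $I(t)\subset I(t^m)$ for large $m$, this is a contradiction. We fix a small $\eta>0$. Then (iii) holds for every $t$.

Finally, let $C_i$ be the set of $t\in\Sigma$ for which $\widehat H_p(\eta)$ has a ground state in the subspace $\{|J|\in\ep^{-1}ZI_i\}$. Because of the gap, this happens exactly when the bottom of the spectrum on that subspace equals $\widehat E_\eta(p)$. Hence $C_i$ is closed, by Lemma \ref{cont}. By \eqref{sector}, every $t\in\Sigma$ belongs to some $C_i$ with $t_i>0$. The lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} states that closed subsets $C_1,\dots,C_n$ of $\Sigma$ with this property have a common point.

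For such a $t$ there are ground states with $n$ different values of $|z|$. By reflection both signs of each $z$ occur. So there are at least $2n$ orthogonal ground states. Undoing the dilation \eqref{scaled} gives $e$, $\vp$ and the momentum $p/\ep$ with properties (i)--(iii). \qed

\end{document}
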